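# Optimal designs for the proportional interference model: asymmetric measures and supporting sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the proportional interference model, a treatment acts on the neighboring plots through fixed multiples of its direct effect. Li, Zheng and Ai (2015) gave equivalence theorems for pseudo symmetric circular designs under this model and asked for the form of the supporting sequences. We characterize all optimal approximate designs, symmetric or not, for every matrix-mean criterion and every within-block covariance matrix. For covariance matrices of type-H, we give an explicit list of $O(k\min(k,t)^2)$ sequences, where $k$ is the block size and $t$ is the number of treatments. Whatever the criterion and the proportionality constants, some optimal design uses at most three sequences of the list, together with their relabelings. For arbitrary covariance matrices the design problem is shown to be NP-hard. The results cover direct and total effects under both the directional and the undirectional model.

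*AMS subject classifications.* Primary 62K05; secondary 62J05.

*Key words and phrases.* Approximate design theory, complete class, equivalence theorem, interference model, proportional model, supporting sequence.

## 1. Introduction

The yield of a plot in a field trial often depends on the treatments applied next to it. Suppose that $t$ treatments are compared in $n$ blocks of size $k$, and that design $d$ puts treatment $d(i,j)$ on plot $j$ of block $i$. The proportional interference model is

$$y_{dij}=\mu+\beta_i+\tau_{d(i,j)}+\lambda_1\tau_{d(i,j-1)}+\lambda_2\tau_{d(i,j+1)}+\varepsilon_{ij}.\tag{1}$$

Here $\beta_i$ is a block effect, $\tau=(\tau_1,\ldots,\tau_t)'$ is the vector of direct effects, and $\lambda_1,\lambda_2$ are unknown constants. Designs are circular, so plots are numbered modulo $k$. The errors have mean zero and covariance matrix $I_n\otimes\Sigma$, with $\Sigma$ positive definite. The model is undirectional if $\lambda_1=\lambda_2$ is imposed, and directional otherwise. We assume $t\ge2$ and $k\ge4$, since smaller circular blocks do not make all contrasts estimable.

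When the neighbor effects are unrelated to $\tau$, optimal designs have been studied by Kunert and Martin (2000), Bailey and Druilhet (2004), Druilhet and Tinsson (2012) and Zheng (2015), largely by the method of Kushner (1997). Zheng, Ai and Li (2017) characterized the universally optimal circular designs for direct effects. Total effects were treated by Kong, Yuan and Zheng (2021) and Kong, Zhang and Zheng (2022). The last paper gives the supporting sequences for $t\le3$, and for larger $t$ a set in which they can be found in $O(k^2)$ time. Runs of nearly equal lengths and alternating pairs of treatments, from which our sequences are built, already occur in this line of work.

Proportional carryover effects in crossover designs were studied by Kempton, Ferris and David (2001), Bailey and Kunert (2006) and Zheng (2013). For model (1), Li, Zheng and Ai (2015), hereafter LZA, established equivalence theorems for the A, D, E and T criteria. Their theorems apply only to pseudo symmetric measures and involve a maximum over all $t^k$ sequences. LZA left open the theoretical determination of the supporting sequences. The results for the nonproportional model bear only on the E criterion. The other criteria depend on $\lambda_1$ and $\lambda_2$, and may either reward or penalize equal treatments at each of the distances one and two.

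We remove the restriction to pseudo symmetric measures (Theorem 2) and correct the singular case of the theorem of LZA (Theorem 1). We then solve the problem of supporting sequences for all $k,t,\lambda_1,\lambda_2$ and all criteria when $\Sigma$ is of type-H (Theorem 3). This class includes $\Sigma=I_k$. Some restriction on $\Sigma$ is unavoidable unless P = NP (Proposition 1).

Section 2 gives the equivalence theorems for direct effects, and Section 3 identifies the supporting sequences. Section 4 carries the results over to total effects and to the undirectional model. Examples are in Section 5 and some discussion is in Section 6.

## 2. Optimal designs for direct treatment effect

Let $\mathcal S$ be the set of all sequences $s=(s_1,\ldots,s_k)$ of treatments. A measure is a probability vector $\xi=(p_s,s\in\mathcal S)$. Let $T_s$ be the $k\times t$ incidence matrix of $s$, and let $H$ be the cyclic shift with $(Hx)_i=x_{i-1}$. Write $J_m=1_m1_m'$, $B_m=I_m-J_m/m$ and
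$$\tilde B=\Sigma^{-1}-\Sigma^{-1}J_k\Sigma^{-1}/1_k'\Sigma^{-1}1_k .$$
For $v=(v_0,v_1,v_2)'$ and $\bar v$ in $\mathbb R^3$, define
$$X_s(v)=(v_0I_k+v_1H+v_2H')T_s,\qquad C_\xi[v,\bar v]=\sum_s p_sX_s(v)'\tilde BX_s(\bar v).$$
The matrices $C_\xi[v,\bar v]$ have zero row and column sums. Define the nonnegative definite $3\times3$ matrix $V_\xi=\sum_sp_sV_s$ by $v'V_\xi\bar v=\operatorname{tr}C_\xi[v,\bar v]$.

The uniform measure on $\mathcal S$ has $V_\xi>0$. Indeed, if $v'V_sv=0$ for all $s$, then the columns of $v_0I_k+v_1H+v_2H'$ are constant, and $k\ge 4$ forces $v=0$.

Put $\ell=(1,\lambda_1,\lambda_2)'$ and $\mathcal N=\{\nu\in\mathbb R^3:\nu_0=0\}$. Let $u$ be the unit vector in the direction of $B_t\tau$, and put $P=uu'$ and $P^\perp=B_t-P$. The information matrix per block for $\tau$ is a Schur complement (LZA, Section 2). In variational form it is
$$y'C_\xi(\tau)y=\min_{\nu\in\mathcal N}\big\{y'C_\xi[\ell,\ell]y+2y'C_\xi[\ell,\nu]u+u'C_\xi[\nu,\nu]u\big\}.\tag{2}$$

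For $-\infty\le\alpha\le1$, let $\Phi_\alpha(C)$ be the power mean of order $\alpha$ of the $t-1$ eigenvalues of $C$ on the space of contrasts. The A, D, E and T criteria correspond to $\alpha=-1,0,-\infty$ and $1$. As in LZA, fix $\lambda_1,\lambda_2$ and an exchangeable prior $g$ for $\tau$, with no mass on constant vectors. A measure is *optimal* if it maximizes
$$\phi_g(\xi)=\mathbb E_g\Phi_\alpha(C_\xi(\tau)).$$
Exchangeability gives $\mathbb E_gP=B_t/(t-1)$. Let $\mathcal U$ be the support of the distribution of $u$.

A measure is *symmetric* if it is invariant under relabeling of the treatments. It is *pseudo symmetric* if all $C_\xi[v,\bar v]$ are multiples of $B_t$. Symmetric measures are pseudo symmetric, and averaging a measure over all relabelings does not change $V_\xi$. Put
$$q_\xi=\min_{z\in\ell+\mathcal N}z'V_\xi z,\qquad \kappa_\xi=\ell'V_\xi\ell,$$
so that $q_\xi\le\kappa_\xi$. For a pseudo symmetric measure, (2) gives
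$$(t-1)C_\xi(\tau)=q_\xi P+\kappa_\xi P^\perp,\qquad (t-1)\phi_g(\xi)=\psi(q_\xi,\kappa_\xi).\tag{3}$$
Here $\psi(q,\kappa)$ is the power mean of $q$ and $t-2$ copies of $\kappa$, and $\psi(q,\kappa)=q$ if $\alpha=-\infty$.

Write the gradient of $\psi$ as $w(1,\omega)$, with $w>0$. Then
$$\omega=(t-2)(\kappa/q)^{\alpha-1}\ \ (-\infty<\alpha<1),\qquad \omega=t-2\ \ (\alpha=1),\qquad\omega=0\ \ (\alpha=-\infty).$$
By homogeneity, $\psi=w(q+\omega\kappa)$. Let $\omega_\xi$ be the value of $\omega$ at $(q_\xi,\kappa_\xi)$.

The next lemma follows Kushner (1997) and Kunert and Martin (2000) in bounding the information by fixing the coefficients of the nuisance parameters.

**Lemma 1.** *Let $w,\omega$ be evaluated at $0<q^*\le\kappa^*$, where $q^*=0$ is allowed if $\alpha=1$. Let $z\in\ell+\mathcal N$, and put*
$$M=w\Big(P+\frac{\omega}{t-2}P^\perp\Big),\qquad Y_s=X_s(z)P+X_s(\ell)P^\perp,\qquad D_\xi=\sum_sp_sY_s'\tilde BY_s,$$
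*with $M=wP$ if $t=2$. Then every measure satisfies*
$$\Phi_\alpha(C_\xi(\tau))\le\operatorname{tr}(MC_\xi(\tau))\le\operatorname{tr}(MD_\xi),\qquad \mathbb E_g\operatorname{tr}(MD_\xi)=\frac{w(z'V_\xi z+\omega\kappa_\xi)}{t-1}.\tag{4}$$

*Proof.* For finite $\alpha$, the matrix $M$ is the gradient of the concave homogeneous function $\Phi_\alpha$ at $q^*P+\kappa^*P^\perp$. This gives the first inequality. For $\alpha=-\infty$ it states that the least eigenvalue is at most $u'C_\xi(\tau)u$.

The choice $\nu=(u'y)(z-\ell)$ in (2) gives the value $y'D_\xi y$. Hence $C_\xi(\tau)\le D_\xi$, and the second inequality follows.

Finally, $u'D_\xi u=u'C_\xi[z,z]u$ and $P^\perp D_\xi P^\perp=P^\perp C_\xi[\ell,\ell]P^\perp$. Taking expectations gives the identity. ∎

**Theorem 1.** *A symmetric optimal measure exists. A pseudo symmetric measure $\xi$ is optimal if and only if $q_\xi>0$ (not required when $\alpha=1$) and, for some $z\in\ell+\mathcal N$,*
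$$\max_{s\in\mathcal S}\,(z'V_sz+\omega_\xi\,\ell'V_s\ell)=q_\xi+\omega_\xi\kappa_\xi.\tag{5}$$
*Such a $z$ satisfies $z'V_\xi z=q_\xi$.*

*Proof.* Sufficiency follows from (3) and Lemma 1. Averaging (5) over $\xi$ gives the last assertion.

The function $\xi\mapsto\psi(q_\xi,\kappa_\xi)$ is upper semicontinuous, so it has a maximizer, which may be taken symmetric. By (3), every optimal pseudo symmetric measure is a maximizer. It therefore suffices to show that every maximizer $\xi$ satisfies the stated conditions.

The maximum is positive because of the uniform measure. This gives $q_\xi>0$ if $\alpha\le0$. If $0<\alpha<1$ and $q_\xi=0$, mix in the uniform measure with weight $\epsilon$. This raises $q^\alpha$ by at least a positive multiple of $\epsilon^\alpha$ and lowers $\kappa^\alpha$ by $O(\epsilon)$, a contradiction.

Now $q_\xi$ is concave in $\xi$, $\kappa_\xi$ is linear, and $\psi$ is nondecreasing. Differentiating toward any measure $\eta$ gives $q_\eta+\omega_\xi\kappa_\eta\le q_\xi+\omega_\xi\kappa_\xi$. By the minimax theorem (Sion, 1958),
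$$q_\xi+\omega_\xi\kappa_\xi=\max_\eta\min_z\,(z'V_\eta z+\omega_\xi\kappa_\eta)=\inf_z\max_s\,(z'V_sz+\omega_\xi\ell'V_s\ell).$$
The infimum is attained, because $\max_sz'V_sz$ dominates a positive definite quadratic form. ∎

**Remark 1.** If $V_\xi>0$, then $z$ is unique and (5) is the condition in Theorem 1 of LZA. If the lower right $2\times2$ block of $V_\xi$ is singular, that theorem prescribes the minimizer with $z_2=0$. The resulting condition is sufficient but not necessary.

To see this, take $k=4$, $t=2$ and $\Sigma=I_4+0.3(H+H')$. Put $A=z_0^2+(z_1-z_2)^2$ and $B=(z_0-z_1-z_2)^2$. The sequences $1122$, $1212$ and $1112$ have $z'V_sz=2A$, $5B$ and $A+5B/4$, respectively. The choice $z=(1,\frac12,\frac12)'$ shows that the symmetric measure on $1122$ is optimal, with $q_\xi=2$. The prescribed choice $z=(1,0,0)'$ gives the maximum $5$.

We now drop pseudo symmetry. Fix one optimal pseudo symmetric measure, with values $q^*,\kappa^*,\omega$, and a vector $z$ satisfying (5). Let $\mathcal S_0$ be the set of sequences attaining the maximum in (5).

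**Theorem 2.** *An arbitrary measure $\xi$ is optimal if and only if it is supported on $\mathcal S_0$ and the following holds for every $u\in\mathcal U$.*

(i) *If $\alpha=1$:*
$$u'C_\xi[\nu,z]u=0\quad\text{and}\quad P^\perp C_\xi[\ell,\nu]u=0\qquad\text{for all }\nu\in\mathcal N.\tag{6}$$

(ii) *If $-\infty<\alpha<1$: (6) holds, and*
$$P^\perp C_\xi[\ell,z]u=0,\qquad q^*P^\perp C_\xi[\ell,\ell]P^\perp=\kappa^*\,(u'C_\xi[z,z]u)\,P^\perp.\tag{7}$$

(iii) *If $\alpha=-\infty$: for all $y\in\mathbb R^t$ and $\nu\in\mathcal N$,*
$$y'C_\xi[\ell,\ell]y+2y'C_\xi[\ell,\nu]u+u'C_\xi[\nu,\nu]u\ge(u'C_\xi[z,z]u)\,y'B_ty.\tag{8}$$

*All these conditions are linear in the proportions $p_s$.*

*Proof.* By (4) and (5), $\xi$ is optimal exactly when it is supported on $\mathcal S_0$ and both inequalities in (4) are equalities almost surely. Conditions (6)–(8) are closed in $u$, so they hold almost surely if and only if they hold on $\mathcal U$.

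Let $\alpha>-\infty$. Then $M$ is positive definite on contrasts, so the second equality means $C_\xi(\tau)=D_\xi$. Equivalently, $(u'y)(z-\ell)$ is a minimizer in (2) for every $y$. The normal equations for this are
$$\sum_sp_su'X_s(\nu)'\tilde BY_s=0\qquad\text{for all }\nu\in\mathcal N.$$
Multiplying on the right by $P$ and by $P^\perp$ gives (6).

If $\alpha=1$, the first equality is automatic. If $-\infty<\alpha<1$, it holds if and only if $C_\xi(\tau)$ is a nonnegative multiple of $q^*P+\kappa^*P^\perp$. This is the equality case of Hölder's inequality for matrix means (Pukelsheim, 1993, Chapter 6). Since $C_\xi(\tau)=D_\xi$ and $P^\perp D_\xi u=P^\perp C_\xi[\ell,z]u$, this condition is (7).

If $\alpha=-\infty$, the two equalities together say that the least eigenvalue of $C_\xi(\tau)$ on contrasts is at least $u'C_\xi[z,z]u$. By (2), this is (8). ∎

For a prior with a positive density, the conditions reduce to finitely many equations that do not involve the prior.

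**Corollary 1.** *Let $t\ge3$ and $-\infty<\alpha<1$, and suppose that $\mathcal U$ contains all unit contrasts. Then $\xi$ is optimal if and only if*
$$C_\xi[\ell,\ell]=\frac{\kappa^*}{t-1}B_t,\qquad C_\xi[\ell,z]=\frac{q^*}{t-1}B_t,$$
*and, for all $\nu\in\mathcal N$, the matrix $C_\xi[\ell,\nu]$ is a multiple of $B_t$ and $C_\xi[\nu,z]$ is skew-symmetric. These conditions are sufficient for every exchangeable prior.*

*Proof.* Suppose that $\xi$ is optimal. By (6), $C_\xi[\nu,z]$ is skew-symmetric. By (6) and (7), every contrast is an eigenvector of $C_\xi[\ell,\nu]$ and of $C_\xi[\ell,z]$. These matrices are therefore multiples of $B_t$, and by linearity so is $C_\xi[\ell,\ell]$.

The matrix $C_\xi[z,z]-C_\xi[\ell,z]=C_\xi[z-\ell,z]$ is both symmetric and skew-symmetric, so it vanishes. Now (7) gives the two displayed equations up to a common factor. Since $\xi$ is supported on $\mathcal S_0$, the factor is one.

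Conversely, the conditions give $C_\xi[z,z]=C_\xi[\ell,z]$ in the same way, and hence (6) and (7). They also give $z'V_\xi z+\omega\kappa_\xi=q^*+\omega\kappa^*$, so $\xi$ is supported on $\mathcal S_0$. ∎

## 3. Supporting sequences

Until Proposition 1, let $\Sigma$ be of type-H, that is, $\Sigma=I_k+\eta1_k'+1_k\eta'$ for some vector $\eta$. Then $\tilde B=B_k$.

For a sequence $s$, let $k_l$ be the frequency of treatment $l$, and put
$$d_1=\#\{x:s_x\ne s_{x+1}\},\qquad d_2=\#\{x:s_x\ne s_{x+2}\},\qquad\chi=\sum_lk_l^2.$$
As in Section 4 of LZA,
$$V_s=(k-\chi/k)J_3-\begin{pmatrix}0&d_1&d_1\\d_1&0&d_2\\d_1&d_2&0\end{pmatrix}.\tag{9}$$
The left side of (5) is the maximum of $\operatorname{tr}(WV_s)$ for $W=zz'+\omega\ell\ell'$. For any $W=(W_{ij})_{0\le i,j\le 2}\ge0$, maximizing $\operatorname{tr}(WV_s)$ is the same as minimizing
$$F(s)=ad_1+bd_2+c\chi,\qquad a=2(W_{01}+W_{02}),\quad b=2W_{12},\quad c=1_3'W1_3/k.$$
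Since $\operatorname{tr}W\ge2W_{12}$, we have
$$kc=\operatorname{tr}W+a+b\ge a+2b.\tag{10}$$

A *run* is a maximal string of adjacent plots with the same treatment. An integer vector is *balanced* if its entries differ by at most one. Let $\chi(K,j)$ be the least sum of squares of $j$ nonnegative integers with sum $K$; it is attained by the balanced vector. It is convex in $j$, being the maximum of $(2m+1)K-m(m+1)j$ over integers $m\ge0$.

For $1\le j\le K$, let $R(K,j)$ be the word of length $K$ consisting of $j$ runs of different treatments, with balanced nonincreasing lengths. Let $R(0,0)$ be the empty word. If a word $x$ is as long as a word $y$, or one letter longer, write $x\bowtie y=x_1y_1x_2y_2\cdots$. The list $\mathcal S^*$ consists of three families.

**First family.** These are the sequences
$$Z(K,j,i)=\big[R(\lceil K/2\rceil,\lceil j/2\rceil)\bowtie R(\lfloor K/2\rfloor,\lfloor j/2\rfloor)\big]\,R(k-K,i),\qquad i+j\le t,$$
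whenever the three factors are defined. The factors use disjoint sets of treatments. For example, if $k=13$, then $Z(7,4,2)=1313242555666$.

**Second family.** For $2\le i\le\min(k,t)$, write $R(k,i)=xy$ with $x$ of length $\lceil k/2\rceil$, and put $A(i)=x\bowtie y$. For example, if $k=9$, then $A(3)=121313232$.

**Third family** (only for $t\ge3$). For $L\le t$, put $\Pi(L)=12\cdots L$. For $L=mt+e>t$ with $0\le e<t$, define $\Pi(L)$ by the following table, in which $O=12\cdots t$.

| Case | $\Pi(L)$ |
|---|---|
| $e=0$ or $e\ge3$ | $O^m\,12\cdots e$ |
| $e=2$, $t\ge4$ | $123124\cdots t\,O^{m-1}$ |
| $e=1$, $t\ge5$ | $12314\cdots t\,O^{m-1}$ |
| $e=1$, $t=4$, $m\ge2$ | $123124134\,O^{m-2}$ |
| $L=5$, $t=4$ | $12134$ |
| $e=1$, $t=3$ | $1232\,O^{m-1}$ |
| $e=2$, $t=3$ | $12\,O^m$ |

Read circularly, $\Pi(L)$ has balanced frequencies and, for $L\ge2$, no equal neighbors. Call a plot *weak* if its two neighbors carry the same treatment. For $L\ge3$, weak plots occur only in the last three rows. The word $12134$ has one. The words in the last two rows have two each, carrying different treatments.

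Let $\mathbf k=(k_l)$ be a frequency vector and $\mathbf r=(r_l)$ a balanced vector. To form $\Pi(\mathbf k,\mathbf r)$, relabel $\Pi(\sum_l r_l)$ so that treatment $l$ occurs $r_l$ times. Then expand these occurrences into runs of balanced lengths with total $k_l$, placing a longest run on the weak plot if there is one.

Consider two vectors of $t$ nonnegative integers with sum $k$. The first, $\mathbf k^{(1)}$, is balanced. The second, $\mathbf k^{(2)}$, has at most one odd entry and no two entries differing by more than two. Both are unique up to order. The third family consists of at most six sequences:

- $\Pi(k)$;
- $\Pi(\mathbf k,\lceil\mathbf k/2\rceil)$ for $\mathbf k=\mathbf k^{(1)},\mathbf k^{(2)}$;
- $\Pi(\mathbf k,\lfloor\mathbf k/2\rfloor)$ for $\mathbf k=\mathbf k^{(1)},\mathbf k^{(2)}$, if $k\ge2t$;
- $\Pi(\mathbf k^{(1)},\lfloor k/3\rfloor1_3)$, if $t=3$.

Thus $|\mathcal S^*|=O(k\min(k,t)^2)$. Let $F^*=\min_{s\in\mathcal S^*}F(s)$. The next four lemmas show that $F^*$ is the minimum over $\mathcal S$. The constant sequence is $Z(0,0,1)$, so only nonconstant sequences need to be considered.

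**Lemma 2.** *Let $b,c>0$. For every nonconstant $s$ there is $s^*\in\mathcal S^*$ with $d_1(s^*)\ge d_1(s)$ and $bd_2(s^*)+c\chi(s^*)\le bd_2(s)+c\chi(s)$.*

*Proof.* Let $s$ contain $i\ge2$ treatments, so that $\chi(s)\ge\chi(k,i)$.

Suppose that $k$ is odd. Steps of length two visit all plots in one cycle, so $d_2(s)\ge i$. The sequence $A(i)$ has $d_2=i$ and $\chi=\chi(k,i)$. Adjacent plots are at distance $(k-1)/2$ on this cycle. For $i\ge3$ we have $\lceil k/i\rceil\le(k-1)/2$, so $d_1(A(i))=k$. For $i=2$ we have $d_1(A(2))=k-1$, the largest value possible with two treatments.

Suppose that $k=2K$. Let the two parity classes of plots carry $i_1\le i_2$ treatments. Put $\rho(1)=0$ and $\rho(j)=j$ for $j\ge2$. Then $d_2(s)\ge\rho(i_1)+\rho(i_2)$. Every $Z(k,j,0)$ has $d_1=k$.

First assume that no treatment occurs in both classes. Then
$$bd_2+c\chi\ge\varphi(i_1)+\varphi(i_2),\qquad\varphi(j)=b\rho(j)+c\chi(K,j).$$
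If $i_2-i_1\le1$, this bound is attained by $Z(k,i_1+i_2,0)$. Among the pairs that minimize the bound subject to $i_1+i_2\le t$ and $1\le i_1\le i_2\le K$, choose one with $i_2-i_1$ least. Suppose that $i_2-i_1\ge2$.

Since $\varphi$ is convex on $\{2,\ldots,K\}$, we must have $i_1=1$. The pair $(1,i_2-1)$ is strictly worse, so
$$0<\varphi(i_2-1)-\varphi(i_2)\le\varphi(2)-\varphi(3)=c\Delta-b,\qquad\Delta=\chi(K,2)-\chi(K,3).$$
As $K\ge3$, we have $2\Delta\le K^2/3+1\le\lfloor K^2/2\rfloor$. Hence
$$\varphi(1)-\varphi(2)=c\lfloor K^2/2\rfloor-2b\ge2(c\Delta-b).$$
Thus $(2,i_2-1)$ is strictly better, a contradiction.

Now assume that some treatment occurs in both classes. If $i_1=1$, replace that treatment in the nonconstant class by another treatment of that class. This increases neither $d_2$ nor $\chi$, and leads to the previous case.

If $i_1\ge2$, then $d_2(s)\ge i+1$. For even $i$ take $s^*=Z(k,i,0)$, and for odd $i$ take $s^*=A(i)$. Both have $\chi=\chi(k,i)$ and $d_2\le i+1$. It remains to check that $d_1(A(i))=k$. At most one treatment of $A(i)$ occurs in both classes, and it occupies the last odd plots and the first even plots. For $k\ge6$ its frequency is at most $\lceil k/3\rceil<K$, so no two of its plots are adjacent. For $k=4$ we have $A(3)=1213$. ∎

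A *scheme* is a partition of $k$ into $i+j\le t$ positive parts, of which $j$ are called *thin* and $i$ are called *thick*. If the thin parts have sum $K$, the cost of the scheme is
$$G=a(K+i)+b(j+2i)+c\sum(\text{part})^2 .$$

**Lemma 3.** *Let $a,b,c>0$.*

(i) *If $j$ is even, then $F^*\le G$.*

(ii) *Suppose that $i\ge1$. Color the thin parts black and white in any way, and let $D$ be the absolute difference of the two totals. Then $F^*\le G+a(D-1)_+$.*

*Proof.* The sequence $Z(K,j,i)$ has $d_1\le K+i$, $d_2\le j+2i$ and
$$\chi=\chi(\lceil K/2\rceil,\lceil j/2\rceil)+\chi(\lfloor K/2\rfloor,\lfloor j/2\rfloor)+\chi(k-K,i).\tag{11}$$
Let $j$ be even. Dealing the entries of a balanced vector, in decreasing order, alternately to two groups shows that the first two terms add up to $\chi(K,j)$. This proves (i), and hence (ii) for even $j$.

Let $j$ be odd and $D\le1$. One color has at least $\lceil j/2\rceil$ parts, so the $\lceil j/2\rceil$ smallest thin parts have sum at most $\lceil K/2\rceil$. While their sum is below $\lceil K/2\rceil$, the other thin parts have a larger average. We can then move a unit from the largest of the other parts to the smallest part of the first group, without increasing the sum of squares. Hence (11) is at most the sum of squares of the scheme, and $F^*\le G$.

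For odd $j$ and $D\ge2$ we use induction on $D$. Take a thin part $m$ of the heavier color and a thick part $r$, and put $\gamma=r-m$. Moving a unit from $m$ to $r$ lowers $D$ by one. It changes $G+a(D-1)$ by at most $2c(\gamma+1)-2a$. If $a\ge c(\gamma+1)$, the induction hypothesis applies.

Otherwise, replace $m$ and $r$ by $\lceil(m+r)/2\rceil$ and $\lfloor(m+r)/2\rfloor$. Declare the new parts either both thick or both thin. In each case the number of thin parts becomes even. The changes in $G$ are, respectively,
$$a(1-m)+b-c\lfloor\gamma^2/2\rfloor\qquad\text{and}\qquad a(r-1)-b-c\lfloor\gamma^2/2\rfloor.$$
Their average is $a\gamma/2-c\lfloor\gamma^2/2\rfloor$, which is at most $a$. This is clear for $\gamma\le2$. For $\gamma\ge3$ it follows from
$$a(\gamma-2)<c(\gamma+1)(\gamma-2)\le c(\gamma^2-1).$$
Now (i) gives $F^*\le G+a\le G+a(D-1)$. ∎

**Lemma 4.** *Let $a,b,c>0$ satisfy (10). Then $F^*=\min_{\mathcal S}F$.*

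*Proof.* Let $s$ be a nonconstant minimizer. If $d_1(s)=k$, apply Lemma 2. So assume that some run has length at least two, and call such runs *long*. Put
$$e_l=\#\{x:s_x=l,\ s_{x+2}\ne l\},$$
so that $d_2=\sum_le_l$.

*Case 1: every treatment with a long run has $e_l\ge2$.* Call a plot *isolated* if it forms a run by itself. Starting from a plot that is not isolated, go once around the block and color the isolated plots alternately black and white. Call a treatment of $s$ thin if all its plots are isolated and have the same color. Call it thick otherwise. The frequencies then form a colored scheme with $i\ge1$.

Consider a treatment $l$ all of whose plots are isolated. It cannot fill a parity class, since then every plot would be isolated. Hence $e_l\ge1$. If $e_l=1$, its plots form a progression with step two. The plots between consecutive terms are then also isolated, so all plots of $l$ have the same color. Thus every thick treatment has $e_l\ge2$, and $d_2\ge j+2i$.

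Let $i'$ thick treatments have a long run. Each of the other $i-i'$ thick treatments occupies both a black and a white plot. The total numbers of black and white plots differ by at most one. Hence there are at least $K+(D-1)_++2(i-i')$ isolated plots. Since $d_1$ is the number of runs, $d_1\ge K+i+(D-1)_+$. Lemma 3 now gives
$$F(s)\ge G+a(D-1)_+\ge F^*.$$

*Case 2: some treatment with a long run, say treatment 1, has $e_1\le1$.* If $k$ is even, treatment 1 fills one parity class and occupies a progression with step two in the other. If $k$ is odd, it occupies a progression with step two of more than $k/2$ plots. In either case, after a rotation,
$$s=1x_11x_2\cdots1x_K\,1^{k-2K},\qquad 1\le K<k/2,\quad x_1,\ldots,x_K\ne1.$$
Let $x_1,\ldots,x_K$ contain $j$ treatments, with least frequency $m$. Reordering, we may assume that equal letters among them are consecutive and that $x_K$ has frequency $m$. Then $d_1=2K$ and $d_2=j+1$. Put $\gamma=k-K-m$, so that $\gamma=(k-2K)+(K-m)\ge1$.

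If $\gamma\le2$, there are three possibilities. In each we compare the triples $(d_1,d_2,\chi)$.

- If $j=1$ and $k=2K+1$, then $s=A(2)$.
- If $j=1$ and $k=2K+2$, the triple is $(k-2,2,k^2/2+2)$. For $k\ge6$ it is coordinatewise at least the average $(k/2+1,2,k^2/2)$ of the triples of $Z(k,2,0)$ and $Z(0,0,2)$. For $k=4$ it is the average of the triples of $1122$, $1212$ and $1111$ with weights $\frac12,\frac14,\frac14$.
- If $j\ge2$, then $s=12131$. Its triple $(4,3,11)$ is the average of the triples of $A(2)=12121$, $Z(4,2,1)=12123$ and $Z(0,0,3)=11223$ with weights $\frac12,\frac14,\frac14$.

In each case $F(s)\ge F^*$.

Now let $\gamma\ge3$. Replace treatment 1 by $x_K$ on plot $2K+2$ (modulo $k$). This raises $d_1$ by at most two, does not raise $d_2$, and lowers $\chi$ by $2(\gamma-1)$. Since $s$ is a minimizer, $a\ge c(\gamma-1)$. Recall also that $2b\le kc-a$ and $k=K+m+\gamma$.

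If $j$ is even, take the scheme in which only the frequency of treatment 1 is thick. Here $K\ge2$ and $m\le K/2$. Hence
$$\begin{aligned}2\{G-F(s)\}&=2b-2a(K-1)\\&\le c\{K+m+\gamma-(\gamma-1)(2K-1)\}\\&\le c(5+m-3K)\le0.\end{aligned}$$

If $j$ is odd, replace the frequencies $k-K$ and $m$ by two balanced thick parts with the same sum, and let the other frequencies be thin. Then
$$\begin{aligned}G-F(s)&=2b-a(K+m-2)-c\lfloor\gamma^2/2\rfloor\\&\le kc-a(K+m-1)-c\lfloor\gamma^2/2\rfloor\\&\le c\{\gamma+2-K-m-\lfloor\gamma^2/2\rfloor\}<0.\end{aligned}$$
Both schemes have an even number of thin parts, so Lemma 3(i) gives $F^*\le F(s)$. ∎

**Lemma 5.** *Let $t\ge3$, $b<0$ and $c>0$. Then $F^*=\min_{\mathcal S}F$.*

*Proof.* Put $\beta=-b$, $f=k-d_1$ and $h=k-d_2$. We have to minimize $-af+\beta h+c\chi$.

*Case 1: $a\le0$.* The sequence $\Pi(k)$ has the least possible $\chi$. It also has $f=h=0$, apart from the following two exceptions.

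If $(k,t)=(5,4)$, every sequence has $f+h\ge1$. The sequences $Z(0,0,4)=11234$ and $\Pi(5)$ have the least $\chi$, and have $(f,h)=(1,0)$ and $(0,1)$. One of them is a minimizer.

If $t=3$ and $k\equiv e\pmod3$ with $e\in\{1,2\}$, consider the steps $s_{x+1}-s_x\in\{0,\pm1\}$ modulo 3. They add up to zero, and each pair of consecutive opposite nonzero steps contributes one to $h$. If $f=0$, both signs occur, so $h\ge2$. If $f=1$ and $h=0$, the $k-1$ nonzero steps are equal, so $e=1$. Hence $f/e+h/2\ge1$ for every sequence. The sequences $\Pi(\mathbf k^{(1)},\lfloor k/3\rfloor1_3)$ and $\Pi(k)$ have the least $\chi$, and have $(f,h)=(e,0)$ and $(0,2)$. One of them is a minimizer.

For the remaining cases, let treatment $l$ have $r_l$ runs in a nonconstant sequence. Then $f=\sum_l(k_l-r_l)$ and $h\ge\sum_l(k_l-2r_l)_+$. The objective is therefore at least
$$\sum_l\{-a(k_l-r_l)+\beta(k_l-2r_l)_++ck_l^2\}.\tag{12}$$

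*Case 2: $a\ge2\beta$.* Each term with $k_l\ge1$ is least at $r_l=1$, and it is then convex in $k_l$. Thus, when $i\ge2$ treatments occur, (12) is least for balanced frequencies. This value is attained by $Z(0,0,i)$.

*Case 3: $0<a<2\beta$.* Each term is least at $r_l=\lceil k_l/2\rceil$ or $r_l=\lfloor k_l/2\rfloor$. Hence (12) is at least
$$-ak/2+\sum_l\{ck_l^2+\delta\,\mathbb I(k_l\text{ odd})\},\qquad\delta=\min(a/2,\ \beta-a/2).\tag{13}$$

If $\delta\le c$, the summand is convex in $k_l$, and $\mathbf k^{(1)}$ minimizes (13). If $\delta>c$, two odd entries $m\le m'$ can be profitably replaced by $m+1$ and $m'-1$. Two entries differing by at least three can be profitably brought closer by moving two units. So $\mathbf k^{(2)}$ minimizes (13). Let $\mathbf k$ be the minimizing vector.

If $a\le\beta$, the bound is attained by $\Pi(\mathbf k,\lceil\mathbf k/2\rceil)$, provided that this sequence has $h=0$. Its runs have length at most two, so it suffices that every weak plot receives a run of length two. Put $L=\sum_l\lceil k_l/2\rceil$. Weak plots occur only if $L=2$ or $L>t$. In the first case the sequence is $1122$. In the second case some $k_l\ge3$, which forces all $k_l\ge2$ for both $\mathbf k^{(1)}$ and $\mathbf k^{(2)}$. Each treatment has at most one weak plot, so the claim follows.

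If $a>\beta$ and $k\ge2t$, then all $k_l\ge2$. The sequence $\Pi(\mathbf k,\lfloor\mathbf k/2\rfloor)$ has only runs of lengths two and three, and it attains the bound.

If $a>\beta$ and $k<2t$, minimize (12) directly. After minimizing over $r_l$, the extra cost of an odd frequency is $a/2$ for frequency one. For larger odd frequencies it is the smaller amount $\beta-a/2$. Some frequency is at most one, and moving two units to it from a frequency of at least four would lower (12). So all frequencies at the minimum are at most three, and $r_l=1$ is best for each treatment that occurs. The argument of Case 2 now applies. ∎

Write $\langle s\rangle$ for the symmetric block of $s$, that is, the set of its relabelings.

**Theorem 3.** *Let $\Sigma$ be of type-H, $k\ge4$ and $t\ge2$.*

(i) *For every $W\ge0$, with $W_{12}\ge0$ if $t=2$, the maximum of $\operatorname{tr}(WV_s)$ over $\mathcal S$ is attained in $\mathcal S^*$.*

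(ii) *If $t\ge3$, then for every measure $\xi$ there is a measure $\xi'$ on $\mathcal S^*$ with $V_{\xi'}\ge V_\xi$.*

(iii) *For all $\lambda_1,\lambda_2,\alpha$ and $g$, some symmetric optimal measure is supported on at most three symmetric blocks $\langle s\rangle$ with $s\in\mathcal S^*$. In (5) one may take $z_1=z_2$, and then replace $\mathcal S$ by $\mathcal S^*$.*

*Proof.* (i) By continuity we may assume $c>0$ and $b\ne0$, with $b>0$ if $t=2$. For $b>0$, use Lemma 2 if $a\le0$ and Lemma 4 if $a>0$. For $b<0$, use Lemma 5.

(ii) The matrices $V_{\xi'}-E$, with $\xi'$ on $\mathcal S^*$ and $E\ge0$, form a closed convex set. If $V_\xi$ were outside it, a separating functional would be given by some $W\ge0$ with $\operatorname{tr}(WV_\xi)>\max_{\mathcal S^*}\operatorname{tr}(WV_s)$. This contradicts (i).

(iii) By (9), $z'V_sz$ is invariant under interchanging $z_1$ and $z_2$. So is the set $\ell+\mathcal N$. By convexity, we may restrict to $z_1=z_2$ both in (5) and in the definition of $q_\xi$. Part (i) then gives the last assertion, since $\omega=0$ when $t=2$.

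For $t\ge3$, part (ii) shows that $\psi(q_\xi,\kappa_\xi)$ has a maximizer supported on $\mathcal S^*$. For $t=2$, the same follows from (i) and the minimax theorem:
$$\max_{\xi\text{ on }\mathcal S^*}q_\xi=\inf_{z}\max_{\mathcal S^*}z'V_sz=\inf_{z}\max_{\mathcal S}z'V_sz=\max_\xi q_\xi,$$
where $z\in\ell+\mathcal N$ and $z_1=z_2$. Averaging this maximizer over relabelings gives an optimal measure.

By (5), the triples $(d_1,d_2,\chi)$ of its supporting sequences satisfy $F=F^*$ for $W=zz'+\omega\ell\ell'$. This equation defines a plane, because $kc-a-b=\operatorname{tr}W>0$. By Carathéodory's theorem, three of the triples suffice to reproduce their average, and hence $V_\xi$. ∎

**Remark 2.** The list does not depend on $\lambda_1,\lambda_2,\alpha$ or $g$. The optimal proportions are found by maximizing the concave function $\psi(q_\xi,\kappa_\xi)$ over measures on $\mathcal S^*$. The set $\mathcal S_0$ in Theorem 2 then consists of the sequences satisfying the single equation $ad_1+bd_2+c\chi=F^*$.

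Theorem 3 has no efficient analogue for general $\Sigma$, unless P = NP.

**Proposition 1.** *Fix $t\ge2$ and $\alpha$, and let $\lambda_1=\lambda_2=0$. Given a rational positive definite matrix $\Sigma$, it is NP-hard to compute $(t-1)\max_\xi\phi_g(\xi)$ with error less than $1/2$.*

*Proof.* Take a graph with $m\ge2$ vertices. Let $\Gamma$ be the largest number of edges whose ends receive different colors in a coloring with $t$ colors. Computing $\Gamma$ is NP-hard (Garey, Johnson and Stockmeyer, 1976).

Put $k=3m$ and place the vertices on plots $2,5,\ldots,3m-1$. Let $\mathcal L$ be the resulting $k\times k$ Laplacian matrix, and put $\Sigma^{-1}=\mathcal L+B_k/k+J_k$. Then $\tilde B=\mathcal L+B_k/k$. Hence $q_\xi\le\kappa_\xi\le2\Gamma+1$ for every measure.

Now put a best coloring on these plots. Copy it to their left neighbors and to their right neighbors, using two independent uniformly random relabelings. The contribution of $\mathcal L$ to $V_\xi$ has diagonal entries $2\Gamma$. Its off-diagonal entries vanish, since $1_k'\mathcal L1_k=0$. So $V_\xi\ge2\Gamma I_3$ and $q_\xi\ge2\Gamma$.

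By Theorem 1 and (3), $(t-1)\max_\xi\phi_g(\xi)$ lies in $[2\Gamma,2\Gamma+1]$. An approximation with error less than $1/2$ therefore determines $\Gamma$. ∎

## 4. Optimal designs for total treatment effect and for the undirectional model

Put $\Lambda=1+\lambda_1+\lambda_2$. The total effect is $\theta=\Lambda\tau$, and we assume $\Lambda\ne0$ whenever $\theta$ is estimated. By Sections 3 and 4 of LZA, the information matrices of all four problems have the form (2), up to the irrelevant factor $\Lambda^{-2}$ for $\theta$. Only the subspace $\mathcal N$ changes.

| | Directional | Undirectional |
|---|---|---|
| $\tau$ | $\{\nu:\nu_0=0\}$ | $\operatorname{span}\{(0,1,1)'\}$ |
| $\theta$ | $\{\nu:1_3'\nu=0\}$ | $\operatorname{span}\{(2,-1,-1)'\}$ |

**Theorem 4.** *With these choices of $\mathcal N$, Theorems 1–3, Corollary 1 and Proposition 1 hold for all four problems. The list $\mathcal S^*$ is the same in each case.*

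*Proof.* Section 2 used only that $\mathcal N$ is a subspace with $\ell\notin\mathcal N$. Theorem 3(iii) also used that $\ell+\mathcal N$ is invariant under interchanging $z_1$ and $z_2$. Both properties hold in all four cases.

The proof of Proposition 1 is unchanged for $\tau$. For $\theta$, copy the coloring without relabeling. Then $V_s\ge2\Gamma J_3$, and $1_3'z=1$ on $\ell+\mathcal N$, so again $q_\xi\ge2\Gamma$. ∎

## 5. Examples

In this section $\Sigma$ is of type-H. We first determine exactly when a circular design that is neighbor balanced at distances one and two is optimal. For crossover designs, Bailey and Kunert (2006) gave a sufficient condition of a similar kind for A-optimality.

**Proposition 2.** *Let $t\ge k\ge5$, and let $\xi$ be pseudo symmetric and supported on $\langle12\cdots k\rangle$. Then $\kappa_\xi=k(1+\lambda_1^2+\lambda_2^2)-\Lambda^2$, and the following hold under either model.*

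(i) *For $\tau$, we have $q_\xi=k(k-3)/(k-2)$, and $\xi$ is optimal if and only if*
$$\omega_\xi\{\Lambda^2-k(\lambda_1+\lambda_2)\}\ge\frac{k(k-4)}{(k-2)^2},\qquad\omega_\xi(\Lambda^2-k\lambda_1\lambda_2)\ge-\frac{k(k-1)}{(k-2)^2}.$$

(ii) *For $\theta$, we have $q_\xi=\Lambda^2(k-3)/3$, and $\xi$ is optimal if and only if*
$$\omega_\xi\{\Lambda^2-k(\lambda_1+\lambda_2)\}\ge\Lambda^2\,\frac{2k-9}{9},\qquad\omega_\xi(\Lambda^2-k\lambda_1\lambda_2)\ge\Lambda^2\,\frac{k-9}{9}.$$

*Proof.* Here $V_\xi=kI_3-J_3>0$. The unique minimizer is $z=(1,\frac1{k-2},\frac1{k-2})'$ for $\tau$, and $z=\Lambda1_3/3$ for $\theta$. By Theorem 1, $\xi$ is optimal if and only if $12\cdots k$ minimizes $F$ for $W=zz'+\omega_\xi\ell\ell'$.

Comparison with $1123\cdots(k-1)$ and $1213\cdots(k-1)$ shows that $a\le2c$ and $b\le2c$ are necessary. They are also sufficient. Indeed, for $k\ge5$ the numbers $f=k-d_1$ and $h=k-d_2$ count distinct pairs of plots with equal treatments, so $f+h\le(\chi-k)/2$. Substituting $z$ into the two inequalities gives the result. ∎

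*Case of $k=5$, $\lambda_1=0.1$ and $\lambda_2=0.2$.* For $\tau$, the measure in Proposition 2 is T-optimal for all $t\ge5$, and it is A- or D-optimal exactly when $t\ge6$. For $\theta$, the thresholds for T, D and A are $5$, $6$ and $12$. This proves the range $t\ge12$ reported by LZA and shows that it is sharp.

*Case of $t=4$ and $\lambda_1=\lambda_2=-1/2$.* Let $k\ge8$ be a multiple of four, and consider the T criterion for $\tau$. The symmetric measure on $Z(k,4,0)$, a relabeling of $(12)^{k/4}(34)^{k/4}$, has $z=(1,x,x)'$ with $x=k/(6k-16)\in(\frac16,\frac14]$. Hence $a=4x-4<0$, $b=2x^2+1$ and $c=(1+2x)^2/k$.

By the proof of Lemma 2, the only competitors are $Z(k,2,0)$, $Z(k,3,0)$ and $A(3)$. None of them is better if $16b\le ck^2$. This holds with equality for $k=8$. For $k\ge12$ it follows from $16b\le18<16k/9\le ck^2$. The measure is therefore T-optimal for all such $k$.

*An asymmetric optimal design.* Take the directional model with $k=t=5$ and $\lambda_1=\lambda_2=0$, and label the treatments modulo 5. Use the five translates of $(0,1,2,4,3)$, two copies of $(0,3,1,4,2)$ and one copy of $(0,4,3,2,1)$.

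Each ordered pair of distinct treatments occurs twice at distance one. At distance two, the ordered pairs with differences $1,2,3,4$ occur $4,1,3,0$ times. The design is thus not pseudo symmetric, but each unordered pair occurs four times at distance two. It follows that $C_\xi[\ell,v]$ is a multiple of $B_5$ for every $v$, and that $C_\xi[\nu,z]$ is skew-symmetric for $\nu\in\mathcal N$. By Proposition 2, Corollary 1 and Theorem 2(i), this design is A-, D- and T-optimal for $\tau$.

## 6. Discussions

For an arbitrary covariance matrix, we have described all optimal measures by linear conditions. For type-H matrices, we have reduced the search from $t^k$ sequences to one explicit list that serves every criterion, both effects and both models.

Efficient exact designs follow by a standard rounding argument. If $t$ is a prime power, the images of a sequence under the $t(t-1)$ affine maps of the field of order $t$ form a pseudo symmetric design. Suppose that $N=\lfloor n/\{t(t-1)\}\rfloor\ge3$. For each of the at most three symmetric blocks in Theorem 3(iii), with total weight $p$, take $\lceil(N-2)p\rceil$ copies of this design. This uses at most $n$ blocks, and any completion has efficiency at least $1-3t(t-1)/n$.

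Some questions remain. We do not claim that $\mathcal S^*$ is minimal, and for one fixed problem a smaller set may suffice. In general the optimal proportions still come from a concave program rather than a formula. Finally, Proposition 1 does not exclude explicit lists for other structured covariance matrices. The circular autoregressive case is the natural next one, and it brings in equal treatments at distance three.

## References

Bailey, R. A. and Druilhet, P. (2004). Optimality of neighbor-balanced designs for total effects. *Ann. Statist.* **32** 1650–1661.

Bailey, R. A. and Kunert, J. (2006). On optimal crossover designs when carryover effects are proportional to direct effects. *Biometrika* **93** 613–625.

Druilhet, P. and Tinsson, W. (2012). Efficient circular neighbour designs for spatial interference model. *J. Statist. Plann. Inference* **142** 1161–1169.

Garey, M. R., Johnson, D. S. and Stockmeyer, L. (1976). Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* **1** 237–267.

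Kempton, R. A., Ferris, S. J. and David, O. (2001). Optimal change-over designs when carry-over effects are proportional to direct effects of treatments. *Biometrika* **88** 391–399.

Kong, X., Yuan, M. and Zheng, W. (2021). Approximate and exact designs for total effects. *Ann. Statist.* **49** 1594–1625.

Kong, X., Zhang, X. and Zheng, W. (2022). Circular designs for total effects under interference models. arXiv:2206.00521.

Kunert, J. and Martin, R. J. (2000). On the determination of optimal designs for an interference model. *Ann. Statist.* **28** 1728–1742.

Kushner, H. B. (1997). Optimal repeated measurements designs: The linear optimality equations. *Ann. Statist.* **25** 2328–2344.

Li, K., Zheng, W. and Ai, M. (2015). Optimal designs for the proportional interference model. *Ann. Statist.* **43** 1596–1616.

Pukelsheim, F. (1993). *Optimal Design of Experiments*. Wiley, New York.

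Sion, M. (1958). On general minimax theorems. *Pacific J. Math.* **8** 171–176.

Zheng, W. (2013). Optimal crossover designs for the proportional model. *Ann. Statist.* **41** 2218–2235.

Zheng, W. (2015). Universally optimal designs for two interference models. *Ann. Statist.* **43** 501–518.

Zheng, W., Ai, M. and Li, K. (2017). Identification of universally optimal circular designs for the interference model. *Ann. Statist.* **45** 1462–1487.
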